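# A short proof of the classification of irreducible mod $\ell$ representations of $\mathrm{GL}_m(D)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mínguez and Sécherre classified by multisegments the irreducible smooth representations of the inner forms of $p$-adic $\mathrm{GL}_n$ over an algebraically closed field of characteristic other than $p$, and proved that their supercuspidal support is unique. We give a short proof of both results. Starting from type theory, it rests on one intertwining operator and on an upper bound for the number of simple modules of an affine Hecke algebra, which is used twice.

## Introduction

Fix a non-Archimedean local field $F$ of residue characteristic $p$, a finite-dimensional central division $F$-algebra $D$, and an algebraically closed field $R$ of characteristic $\ell\ne p$, possibly zero. Put $G_m=\mathrm{GL}_m(D)$. Multisegments were first used to parametrise the irreducible smooth representations of $G_m$ for $R=\mathbb C$, by Zelevinsky [Ze] when $D=F$ and by Tadić [Ta] for inner forms. Vignéras [V1, V2] treated $D=F$ with $\ell>0$. The general case is due to Mínguez and Sécherre [MS1], and its proof is the subject of this paper.

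When $\ell>0$, a cuspidal representation can be a subquotient of a proper parabolically induced one. Jacquet modules then lose track of the inducing data, so the following statement is already a theorem.

**Theorem A.** *Every irreducible representation of $G_m$ has a unique supercuspidal support.*

Type theory attaches to each cuspidal representation $\rho$ an unramified character $\nu_\rho$. The *line* of $\rho$ is $\mathbb Z_\rho=\{\rho\nu_\rho^i:i\in\mathbb Z\}$, and $o(\rho)$ is its cardinality. Put $e(\rho)=o(\rho)$ if $o(\rho)>1$, and $e(\rho)=\ell$ otherwise. This number is infinite exactly when $\ell=0$.

**Definition.** A *segment* is a sequence $[a,b]_\rho=(\rho\nu_\rho^a,\dots,\rho\nu_\rho^b)$ of isomorphism classes, with $a\le b$. A *multisegment* is a finite multiset of segments, and its *support* is the multiset of all their terms. When $e=e(\rho)$ is finite, the multisegment
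$$[a,b]_\rho+[a+1,b+1]_\rho+\dots+[a+e-1,b+e-1]_\rho$$
is a *period*. A multisegment is *aperiodic* if it contains no period, and *supercuspidal* if all the terms of its support are.

The representation induced from $[0,n-1]_\rho$ has a distinguished irreducible subquotient $\mathrm{St}(\rho,n)$, its residually non-degenerate one (§6.1).

**Theorem B.**
1. *$\mathrm{St}(\rho,n)$ is cuspidal if and only if $n=1$ or $n=e(\rho)\ell^r$ for some $r\ge0$.*
2. *The map $(\mathbb Z_\rho,r)\mapsto\mathrm{St}(\rho,e(\rho)\ell^r)$, for $\rho$ supercuspidal with $e(\rho)$ finite and $r\geq 0$, is a bijection onto the cuspidal representations that are not supercuspidal.*

Given a multisegment $\mathfrak m$, write each of its segments as $[a,b]_{\mathrm{St}(\rho,n)}$ with $\rho$ supercuspidal, and replace it by $\sum_{i=0}^{n-1}[a+i,b+i]_\rho$. The result is a supercuspidal multisegment $\mathfrak m_{\rm sc}$. Exactly one aperiodic multisegment $\mathfrak m_{\rm ap}$ gives the same result (Lemma 7.3). In §6.2 we attach to $\mathfrak m$ an irreducible representation $Z(\mathfrak m)$, the same one as in [MS1].

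**Theorem C.**
1. *Every irreducible representation of $G_m$ is of the form $Z(\mathfrak m)$.*
2. *$Z(\mathfrak m)\simeq Z(\mathfrak m')$ if and only if $\mathfrak m_{\rm sc}=\mathfrak m'_{\rm sc}$, or equivalently $\mathfrak m_{\rm ap}=\mathfrak m'_{\rm ap}$.*
3. *The cuspidal support of $Z(\mathfrak m)$ is the support of $\mathfrak m_{\rm ap}$. Its supercuspidal support is the support of $\mathfrak m_{\rm sc}$.*
4. *$Z(\mathfrak m)^\vee\simeq Z(\mathfrak m^\vee)$, where $[a,b]_\rho^\vee=[-b,-a]_{\rho^\vee}$.*

The proof in [MS1] has three heavy steps. Cuspidality of $\mathrm{St}(\rho,e(\rho)\ell^r)$ is obtained by lifting to characteristic zero and choosing suitable lattices. Other cuspidal subquotients are excluded by an irreducibility theorem for products of unlinked segments, proved case by case. Finally, exhaustion uses the geometric classification of simple Hecke modules [AM, CG]. Droschl [Dr] has given another proof of this last step for lines with $o(\rho)>1$, by computing the $\rho$-derivatives of the $Z(\mathfrak m)$. He takes the construction of $Z(\mathfrak m)$ and the supercuspidal support from [MS1].

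We replace all three steps. Unwanted cuspidal subquotients are excluded because the image of one long intertwining operator is irreducible and residually non-degenerate (Proposition 6.5). About simple Hecke modules we need only an upper bound for their number (Theorem 3.1), which we prove algebraically. For the support of a single period, there are more representations $Z(\mathfrak m)$ than this bound allows, and the extra one has to be cuspidal (Proposition 7.1). Theorems A and B follow. The same bound then gives Theorem C. The theorem on unlinked segments is neither used nor reproved.

Like [MS1], we take as given the type theory of [MS2] and some classical facts on finite general linear groups. These are stated in Sections 2 and 4. We also use the Gabber–Kac presentation of $\widehat{\mathfrak{sl}}_e$.

Several ideas are borrowed. From [MS1], which builds on [Ze] and [V2], come residual non-degeneracy, the definition of $Z(\mathfrak m)$, the criterion of Lemma 1.2, the comparison of torsion numbers in Proposition 7.2, and the plan of proving exhaustion by counting. Section 3 is a shortened form of arguments of Grojnowski and Vazirani [Gr, GV]. Lemma 3.2 is essentially Kato's theorem [Ka], and its link with nil-Hecke algebras is known from [CR]. Looking at the image of a long intertwining operator is the classical idea behind Langlands quotients.

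Sections 1 to 4 contain the preliminaries and the bound. Sections 5 and 6 construct $Z(\mathfrak m)$. Theorems A and B are proved in Section 7, and Theorem C in Section 8.

## Notation and conventions

**1.** Representations are smooth, of finite length and with coefficients in $R$. Cuspidal representations are irreducible. A *constituent* is an irreducible subquotient. Characters of $F^\times$ are viewed on every $G_m$ through the reduced norm, so the unramified ones form a group isomorphic to $R^\times$.

**2.** We fix a square root in $R$ of the residue cardinality of $F$. Normalised parabolic induction is written $\times$, and $r_\alpha$ is the normalised Jacquet functor for the upper parabolic subgroup with blocks of sizes $\alpha$. The sum $\mathscr G$ of the Grothendieck groups of the $G_m$, $m\ge0$, is a ring under $\times$.

**3.** Letters $s,t,u$ denote finite multisets of cuspidal representations, and $|t|$ is the number of terms of $t$. We regard them as multisegments whose segments have length one. $\mathrm{Irr}(t)$ is the set of irreducible representations with cuspidal support $t$, and $\mathrm{Mult}(t)^{\rm ap}$ is the set of aperiodic multisegments with support $t$.

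## 1. Preliminaries

### 1.1. Parabolic induction and restriction

We use the following general facts. See [V1, II.2, II.3.8] for the first three and [Da, Lemme 4.13] for the last.

* The geometric lemma: in Grothendieck groups, $r_\alpha(\pi\times\pi')=\sum_{\beta+\beta'=\alpha}r_\beta(\pi)\times r_{\beta'}(\pi')$, the product being taken block by block.
* The two adjunctions: $\mathrm{Hom}(\pi,\pi_1\times\dots\times\pi_r)=\mathrm{Hom}(r_\alpha\pi,\bigotimes\pi_i)$ and $\mathrm{Hom}(\pi_r\times\dots\times\pi_1,\pi)=\mathrm{Hom}(\bigotimes\pi_i,r_\alpha\pi)$. The Jacquet modules of $\pi^\vee$ are the duals of those of $\pi$, with the blocks reversed.
* An irreducible $\pi$ embeds in a product of cuspidal representations, and is also a quotient of one. In both cases the multiset of factors is the same and is unique. It is denoted $\mathrm{cusp}(\pi)$. Hence, for irreducible $\pi_1,\pi_2$, every irreducible subrepresentation or quotient of $\pi_1\times\pi_2$ has cuspidal support $\mathrm{cusp}(\pi_1)+\mathrm{cusp}(\pi_2)$.
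* The ring $\mathscr G$ is commutative.

### 1.2. Words

A *word* is a sequence $\mathbf t=(\rho_1,\dots,\rho_n)$ of cuspidal representations. Put $I(\mathbf t)=\rho_1\times\dots\times\rho_n$. Its class $I(t)\in\mathscr G$ depends only on the underlying multiset $t$. The *multiplicity* of $\mathbf t$ in $\pi$ is that of $\rho_1\otimes\dots\otimes\rho_n$ in the relevant Jacquet module. We say that $\pi$ *contains* $\mathbf t$ if it is non-zero. Every irreducible subrepresentation of $I(\mathbf t)$ contains $\mathbf t$, and so does every irreducible quotient of $I(\mathbf t^{\rm op})$, where $\mathbf t^{\rm op}$ is the reversed word.

**Lemma 1.1.** *Let $\pi$ be a constituent of $I(t)$. There are a decomposition $t=t_1+\dots+t_r$ and cuspidal constituents $\tau_i$ of $I(t_i)$ such that $\mathrm{cusp}(\pi)=\tau_1+\dots+\tau_r$. In particular $|\mathrm{cusp}(\pi)|\le|t|$, with equality only if $\mathrm{cusp}(\pi)=t$. Equality holds if and only if $\pi$ contains an ordering of $t$.*

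*Proof.* By the geometric lemma, every word $(\tau_1,\dots,\tau_r)$ contained in $I(t)$ arises from such a decomposition. Apply this to an ordering of $\mathrm{cusp}(\pi)$ contained in $\pi$. If $\pi$ contains an ordering of $t$, the same remark applied to $I(\mathrm{cusp}(\pi))$ gives $|t|\le|\mathrm{cusp}(\pi)|$. ∎

**Lemma 1.2.** *Let $V\ne0$ have finite length. Suppose that all its irreducible subrepresentations and quotients share a property that only one constituent of $V$ has, counting multiplicities. Then $V$ is irreducible.*

*Proof.* Otherwise an irreducible $\pi\subsetneq V$ and an irreducible quotient of $V/\pi$ are two constituents with that property. ∎

## 2. Representations of $\mathrm{GL}_n$ over a finite field

Let $k$ be a finite field of characteristic $p$. For a cuspidal representation $\sigma$ of $\mathrm{GL}_n(k)$, let $e(\sigma)$ be the least $j\geq1$ such that $1+|k|^n+\dots+|k|^{n(j-1)}=0$ in $R$, and $\infty$ if there is none. We recall four facts from [DJ], [Ja] and [V1, III.1–2].

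* **(F1)** Every irreducible representation has a unique supercuspidal support.
* **(F2)** Cuspidal representations are non-degenerate, that is, they have a Whittaker model. A product of irreducible representations has a non-degenerate constituent if and only if all its factors are non-degenerate. That constituent is then unique and has multiplicity one. For $j$ factors equal to a cuspidal $\sigma$, it is denoted $\mathrm{st}(\sigma,j)$.
* **(F3)** $\mathrm{st}(\sigma,j)$ is cuspidal if and only if $j=1$ or $j=e(\sigma)\ell^r$. Every cuspidal representation has this form with $\sigma$ supercuspidal.
* **(F4)** For cuspidal $\sigma$, we have $\mathrm{End}(\sigma\times\sigma)=R[T]/\big((T+1)(T-|k|^n)\big)$, where $T$ acts by $-1$ on the line of Whittaker vectors. So the image of $T+1$ has no non-degenerate constituent.

Let $\Gamma$ be a group of automorphisms of $k$. It acts on the representations of each $\mathrm{GL}_n(k)$.

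**Lemma 2.1.**
1. *There is a ring homomorphism $\bar w$ from the Grothendieck ring of the groups $\mathrm{GL}_n(k)$ to $\mathbb Z$ which is $0$ or $1$ on irreducible representations, $0$ on degenerate ones, and $1$ on exactly one member of each $\Gamma$-orbit of cuspidal ones.*
2. *If $\ell>0$, the map $\sigma\mapsto\mathrm{st}(\sigma,e(\sigma))$ on cuspidal representations is injective and $\Gamma$-equivariant.*

*Proof.* Choose one supercuspidal representation in each $\Gamma$-orbit. Let $\bar w$ count the non-degenerate constituents whose supercuspidal support consists of chosen representations. It is multiplicative by (F1) and (F2). A cuspidal $\sigma$ is $\mathrm{st}(\sigma_0,j)$ for a unique supercuspidal $\sigma_0$ and a unique $j$, and $\sigma^\gamma=\mathrm{st}(\sigma_0^\gamma,j)$. This gives (1).

If $j>1$ then $e(\sigma)=\ell$. So the map in (2) fixes $\sigma_0$ and moves $j$ one step along the sequence $1,\ e(\sigma_0),\ e(\sigma_0)\ell,\dots$ ∎

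## 3. Simple modules of affine Hecke algebras

In this section we bound the number of simple modules with a given central character.

### 3.1. The affine Hecke algebra

Let $\xi$ be the image in $R$ of a positive power of $p$. The algebra $H_n=H_n(\xi)$ is generated by commuting invertible elements $X_1,\dots,X_n$ and by $T_1,\dots,T_{n-1}$. The $T_i$ satisfy the braid relations and
$$(T_i+1)(T_i-\xi)=0,\qquad T_iX_iT_i=\xi X_{i+1},\qquad T_iX_j=X_jT_i\quad(j\ne i,i+1).$$
Let $s_i$ exchange $X_i$ and $X_{i+1}$. For a Laurent polynomial $f$ in the $X_j$, put
$$\partial_if=\frac{f-s_if}{X_{i+1}-X_i},\qquad \phi_i=(X_{i+1}-X_i)T_i-(\xi-1)X_{i+1}.$$
Bernstein's relation $T_if=(s_if)T_i+(\xi-1)X_{i+1}\partial_if$ gives
$$fT_i-T_if=(\partial_if)\phi_i,\qquad\phi_if=(s_if)\phi_i,\qquad\phi_i^2=(X_i-\xi X_{i+1})(X_{i+1}-\xi X_i).\tag{3.1}$$

A finite-dimensional module $M$ is the sum of its generalised eigenspaces $M_{\mathbf z}$ for $(X_1,\dots,X_n)$. The $\mathbf z$ with $M_{\mathbf z}\neq0$ are its *weights*. We have $T_iM_{\mathbf z}\subseteq M_{\mathbf z}+M_{s_i\mathbf z}$. Symmetric polynomials are central, so the weights of a simple module are orderings of a single multiset, its *content*. In the rest of this section all weights have entries in $\xi^{\mathbb Z}$. Segments, periods and $e$ are defined on $\xi^{\mathbb Z}$ as on a line.

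**Theorem 3.1.** *The number of simple $H_n$-modules with content $t$ is at most $|\mathrm{Mult}(t)^{\rm ap}|$.*

### 3.2. Formal characters

Assume in this subsection that $\xi\ne1$.

**Lemma 3.2.** *Let $M\ne0$ be an $H_k$-module whose only weight is $(z,\dots,z)$. Then $(X_1-z)^{k-1}M\ne0$ and $\dim M\ge k!$.*

*Proof.* We may assume $M$ simple. By (3.1) each $\phi_i$ is invertible on $M$, so the annihilator of $M$ in $R[X_1,\dots,X_k]$ is stable under the $\partial_i$. Put $Y_j=X_j-z$. The longest composite of the $\partial_i$ sends $g=Y_1^{k-1}Y_2^{k-2}\cdots Y_{k-1}$ to $\pm1$. Hence $gM\ne0$, which proves the first claim.

Symmetric polynomials act by scalars, so $M$ is a module over the coinvariant algebra in the $Y_j$. That algebra has dimension $k!$ and its socle is spanned by $g$. A vector not killed by $g$ therefore generates a free module over it. ∎

It follows that the module $K_k(z)$ induced from the character $(z,\dots,z)$ of the $X_j$, which has dimension $k!$, is the only simple module with that weight.

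Let $\mathcal F$ be the free associative $\mathbb Q$-algebra on letters $E_z$, $z\in\xi^{\mathbb Z}$. The *formal character* $\mathrm{ch}\,M$ is the linear form on $\mathcal F$ sending $E_{z_1}\cdots E_{z_n}$ to $\dim M_{\mathbf z}$, and words of other lengths to $0$. By Mackey's formula, the formal character of a module induced from $H_a\otimes H_b$ is the shuffle product of those of the two factors. Let $\varepsilon_z(M)$ be the largest number of initial letters $z$ in a weight of $M$.

**Lemma 3.3.** *The formal characters of the simple modules are linearly independent. They vanish on the two-sided ideal generated by the Serre elements*
$$(\mathrm{ad}\,E_z)^{c+1}E_y\qquad(y\ne z),$$
*where $c\in\{0,1,2\}$ is the number of the equalities $y=\xi z$, $z=\xi y$ that hold.*

*Proof.* Let $M$ be simple and $k=\varepsilon_z(M)\geq1$. Let $M'$ be the sum of its weight spaces beginning with $k$ letters $z$. It is an $H_k\otimes H_{n-k}$-module. Choose a simple submodule $K_k(z)\otimes N$. Then $\varepsilon_z(N)=0$, and $M$ is a quotient of the module $\widetilde M$ induced from $K_k(z)\otimes N$. By the shuffle formula, the weights of $\widetilde M$ that begin with $k$ letters $z$ are just those of $K_k(z)\otimes N$, with the same multiplicities. Therefore:

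$(*)$ $M'=K_k(z)\otimes N$, the pair $(k,N)$ determines $M$, and all other composition factors of $\widetilde M$ have $\varepsilon_z<k$.

Consider a non-trivial linear relation among the formal characters of simple $H_n$-modules, $n\geq1$. Choose $z$ such that the maximum $k$ of $\varepsilon_z$ over the modules involved is positive. Evaluating on words that begin with $E_z^k$ gives, by $(*)$, a non-trivial relation for $H_{n-k}$. Independence follows by induction on $n$.

Fixing a prefix and a suffix of the weights of a module leaves a module over the Hecke algebra of the remaining positions. So for the second claim it suffices to show that $\mathrm{ch}\,M$ kills $S=(\mathrm{ad}\,E_z)^{c+1}E_y$ when $M$ is simple with content $y+(c+1)z$.

We first show that $\varepsilon_z(M)\ge1$. Otherwise the only weight is $(y,z,\dots,z)$. Then $\phi_1$, which exchanges the first two entries of weights, acts by zero. The space $\ker(X_1-y)$ is a non-zero module over the algebra $H_{c+1}$ of the last $c+1$ positions. On it, $\phi_1^2=0$ gives $(X_2-z)^c=0$. This contradicts Lemma 3.2.

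Now $S$ is a Lie element, so it is primitive for the coproduct dual to the shuffle product. Hence $\mathrm{ch}\,\widetilde M$ kills $S$. By $(*)$ and induction on $\varepsilon_z$, so does $\mathrm{ch}\,M$. ∎

### 3.3. Proof of Theorem 3.1

If $e$ is finite, there is one period of each length $k$. Its support is $k\delta$, where $\delta$ is the multiset $\{1,\xi,\dots,\xi^{e-1}\}$. Every multisegment is uniquely the sum of an aperiodic one and of periods. Hence
$$\sum_t|\mathrm{Mult}(t)^{\rm ap}|\,x^t=\prod_{\Delta}(1-x^{\mathrm{supp}\,\Delta})^{-1}\prod_{k\ge1}(1-x^{k\delta}),\tag{3.2}$$
where $\Delta$ runs over segments. The last product is omitted if $e=\infty$.

Suppose $\xi\ne1$. By Lemma 3.3, the number of simple modules with content $t$ is at most the dimension in degree $t$ of the quotient of $\mathcal F$ by the Serre elements. By the Gabber–Kac theorem [Kac, Theorem 9.11], this quotient is the enveloping algebra of the positive part of the Kac–Moody algebra of type $A_{e-1}^{(1)}$. The positive real roots are the supports of the segments of length not divisible by $e$, each of multiplicity $1$. The imaginary ones are the $k\delta$, of multiplicity $e-1$ [Kac, Corollary 7.4]. There are $e$ segments with support $k\delta$. So the Poincaré–Birkhoff–Witt theorem gives (3.2) as Hilbert series. If $e=\infty$, Serre's theorem for $\mathfrak{sl}_N$ with $N$ large gives the same conclusion.

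Suppose $\xi=1$, so that $H_n=R[\mathbb Z^n\rtimes\mathfrak S_n]$. In a simple module of weight $(1,\dots,1)$, the vectors fixed by all $X_j$ form a non-zero submodule. So we are counting simple $R\mathfrak S_n$-modules. By Brauer's theorem, their number is that of the partitions of $n$ with no part divisible by $\ell$. These are counted by (3.2), which here equals $\prod_{\ell\nmid k}(1-x^k)^{-1}$. ∎

## 4. Cuspidal representations and types

We state what is needed from type theory and draw the first consequences. References to [MS2] use the numbering under which its results are quoted in [MS1].

### 4.1. Hecke algebras

To a cuspidal representation $\rho$ of $G_m$ are attached the character $\nu_\rho$ and a power $q_\rho$ of $p$. Both are read off a type of $\rho$, and they do not change under unramified twists or under $\rho\mapsto\rho^\vee$. The order of the image $\xi$ of $q_\rho$ in $R^\times$ is $o(\rho)$. By [MS2, §4.5]:

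* **(T1)** For cuspidal $\rho'$, the product $\rho\times\rho'$ is reducible if and only if $\rho'\simeq\rho\nu_\rho^{\pm1}$.

For each composition $\alpha=(n_1,\dots,n_r)$ of $n$, a type defines a left exact functor $\mathbf M_\alpha$ from representations of $\prod G_{mn_i}$ to modules over $\bigotimes H_{n_i}(\xi)$. These functors are compatible with external tensor products. They have the following properties [MS2, §§4.1–4.4, in particular Proposition 4.20 and Corollaire 4.38].

* **(T2)** $\mathbf M_\alpha(r_{m\alpha}\pi)$ is the restriction of $\mathbf M_n(\pi)$.
* **(T3)** $\mathbf M_n$ induces a bijection from the irreducible representations whose cuspidal support consists of $n$ unramified twists of $\rho$ to the simple $H_n$-modules. It kills all other irreducible representations.
* **(T4)** Let $\rho_z$ be the twist of $\rho$ such that $X_1$ acts by $z$ on $\mathbf M_1(\rho_z)$. Then $\rho_{\xi^i}=\rho\nu_\rho^i$, and $\dim\mathbf M_n(\rho_{z_1}\times\dots\times\rho_{z_n})=n!$.

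Replacing $\rho$ by a twist only rescales the $X_j$.

### 4.2. The functor $\mathbf K$

Cuspidal representations are partitioned into endo-classes, which are stable under unramified twists. To an endo-class $\Theta$ are attached integers $m_\Theta$ and $f_\Theta$, a finite field $k$, a group $\Gamma$ of automorphisms of $k$, and exact functors $\mathbf K$ from representations of $G_{m_\Theta n}$ to those of $\mathrm{GL}_n(k)$, for all $n$. Degrees of cuspidal representations in $\Theta$ are multiples of $m_\Theta$. The functors can be chosen so that the following hold [MS2, §3.4 and §5].

* **(K1)** A cuspidal constituent of a product of cuspidal representations in $\Theta$ lies in $\Theta$ [MS2, Corollaire 5.10].
* **(K2)** $\mathbf K(\pi\times\pi')\simeq\mathbf K(\pi)\times\mathbf K(\pi')$. See also [SS, Theorem 5.6].
* **(K3)** For $\rho\in\Theta$, $\mathbf K(\rho)$ is the direct sum of the members of one $\Gamma$-orbit of cuspidal representations. Two members of $\Theta$ give the same orbit if and only if they are unramified twists of each other [MS2, Lemme 5.3, Corollaire 5.5].
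* **(K4)** Suppose this orbit consists of $b$ representations of $\mathrm{GL}_n(k)$, and put $N(\rho)=f_\Theta nb$. Then $q_\rho=|k|^n$. An unramified $\chi$ satisfies $\rho\chi\simeq\rho$ if and only if $\chi^{N(\rho)}=1$, and $\nu_\rho^{N(\rho)}$ has order $o(\rho)$. In the notation of [MS2], $N(\rho)=f(\rho)/s(\rho)$.
* **(K5)** For $\sigma$ in this orbit, $\mathrm{Hom}(\sigma\times\sigma,\mathbf K(\pi))\simeq\mathbf M_2(\pi)$, with $T$ of (F4) corresponding to $T_1$ [MS2, Proposition 5.17].

### 4.3. Representations with a given cuspidal support

**Lemma 4.1.** *Let $\pi$ be a constituent of a product of $n$ unramified twists of $\rho$. The multiplicity in $\pi$ of the word $(\rho_{z_1},\dots,\rho_{z_n})$ is $\dim\mathbf M_n(\pi)_{\mathbf z}$.*

*Proof.* By (T2) and left exactness, the dimension is at most the multiplicity. Sum over all $\mathbf z$ and over the constituents of the product, with their multiplicities. The multiplicities of words add up to $n!$ by the geometric lemma. The dimensions add up to at least $n!$ by (T4) and left exactness. So every inequality is an equality. ∎

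**Lemma 4.2.** *If no line meets both $t'$ and $t''$, then $(\pi',\pi'')\mapsto\pi'\times\pi''$ is a bijection from $\mathrm{Irr}(t')\times\mathrm{Irr}(t'')$ to $\mathrm{Irr}(t'+t'')$.*

*Proof.* Call a word *sorted* if it is an ordering of $t'$ followed by an ordering of $t''$. By (T1) and commutativity, $\rho'\times\rho''\simeq\rho''\times\rho'$ for $\rho'\in t'$ and $\rho''\in t''$. So any $\pi\in\mathrm{Irr}(t'+t'')$ embeds in $I(\mathbf t')\times I(\mathbf t'')$ for some sorted word $\mathbf t'\mathbf t''$, and it contains that word. It then embeds in $\pi'\times\pi''$ for some constituents $\pi'$ of $I(t')$ and $\pi''$ of $I(t'')$. Comparing the sizes of the cuspidal supports, Lemma 1.1 gives $\pi'\in\mathrm{Irr}(t')$ and $\pi''\in\mathrm{Irr}(t'')$.

Conversely, take such $\pi',\pi''$ and put $V=\pi'\times\pi''$. By the geometric lemma, the sorted words of $V$ are exactly those of $\pi'\otimes\pi''$, with the same multiplicities. An irreducible subrepresentation of $V$ has $\pi'\otimes\pi''$ in its Jacquet module, so it accounts for all of them. Thus only one constituent of $V$ contains a sorted word. By the first paragraph, every irreducible subrepresentation or quotient of $V$ contains one. So $V$ is irreducible by Lemma 1.2. Finally, $\pi'\otimes\pi''$ is the only constituent of the corresponding Jacquet module of $V$ that contains a sorted word, so $V$ determines it. ∎

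**Corollary 4.3.** *For every $t$, we have $|\mathrm{Irr}(t)|\le|\mathrm{Mult}(t)^{\rm ap}|$.*

*Proof.* Both sides are multiplicative over lines. On one line, apply (T3), Lemma 4.1 and Theorem 3.1. ∎

## 5. Segments

Let $\Delta=[a,b]_\rho$ have length $n$. Let $Z(\Delta)$ be the irreducible representation that corresponds under (T3) to the character
$$T_i\mapsto\xi,\qquad X_j\mapsto\xi^{a+j-1}.$$

**Proposition 5.1.** *$Z(\Delta)$ is a subrepresentation of $\rho\nu_\rho^a\times\dots\times\rho\nu_\rho^b$ and a quotient of the reversed product. Its non-zero Jacquet modules with two non-empty blocks are the $Z([a,c]_\rho)\otimes Z([c+1,b]_\rho)$, for $a\le c<b$.*

*Proof.* By Lemma 4.1, the only word of length $n$ in $Z(\Delta)$ is $\Delta$, and it occurs once. This gives the first assertion. By the geometric lemma, a Jacquet module vanishes unless its block sizes are multiples of the degree of $\rho$.

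Let $V$ be one of the remaining Jacquet modules, and let $\pi_1\otimes\pi_2$ be an irreducible quotient or subrepresentation of $V$. Then $Z(\Delta)$ is a subrepresentation of $\pi_1\times\pi_2$ or a quotient of $\pi_2\times\pi_1$. In both cases $\mathrm{cusp}(\pi_1)+\mathrm{cusp}(\pi_2)$ has $n$ terms, so $\pi_1\otimes\pi_2$ contains the word $\Delta$. By Lemma 1.2, $V$ is irreducible. It is identified by (T2) and (T3). ∎

## 6. Residually non-degenerate representations

We construct a substitute for the dimension of the space of Whittaker models, and use it to define $Z(\mathfrak m)$.

### 6.1. The homomorphism $w$

Let $\mathscr G_\Theta$ be the span of the irreducible representations with cuspidal support in $\Theta$. It is a subring, by (K1) and Lemma 1.1. By Lemma 4.2, $\mathscr G$ is the tensor product of the $\mathscr G_\Theta$, and its irreducible elements are the products of irreducible elements of the factors. So by (K2) there is a ring homomorphism
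$$w:\mathscr G\to\mathbb Z$$
equal to $\bar w\circ\mathbf K$ on each $\mathscr G_\Theta$, with $\bar w$ as in Lemma 2.1. It is non-negative on representations.

For cuspidal $\rho$, (K3) shows that exactly one summand $\sigma_\rho$ of $\mathbf K(\rho)$ has $\bar w=1$. Thus $w(\rho)=1$ and $w(I(t))=1$. So $w$ is $0$ or $1$ on irreducible representations, and $I(t)$ has exactly one constituent $\mathrm{St}(t)$ with $w=1$. In particular,
$$\text{any cuspidal constituent of }I(t)\text{ is }\mathrm{St}(t).\tag{6.1}$$

**Definition 6.1.** An irreducible $\pi$ is *residually non-degenerate* if $w(\pi)=1$. We put $\mathrm{St}(\rho,n)=\mathrm{St}(\mathrm{supp}\,[0,n-1]_\rho)$.

For a constituent $\pi$ of a product of $n$ twists of $\rho$, the condition says that $\mathbf K(\pi)$ contains $\mathrm{st}(\sigma_\rho,n)$. Since $w$ is multiplicative, our definition agrees with that of [MS1, §8.1].

Residually non-degenerate representations form a commutative monoid, in which $\gamma\cdot\gamma'$ is the constituent of $\gamma\times\gamma'$ with $w=1$. The map $t\mapsto\mathrm{St}(t)$ is a homomorphism to this monoid.

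**Lemma 6.2.** *If $\pi$ is a cuspidal constituent of a product of $n$ unramified twists of $\rho$, then $\sigma_\pi=\mathrm{st}(\sigma_\rho,n)$. In particular $n=1$ or $n\ge e(\rho)$.*

*Proof.* The image of the product under $\mathbf K$ has only one constituent with $\bar w=1$, namely $\mathrm{st}(\sigma_\rho,n)$. So this is $\sigma_\pi$, which is cuspidal. Apply (F3), noting that $e(\sigma_\rho)=e(\rho)$ by (K4). ∎

**Lemma 6.3.** *If $\Delta$ has length at least $2$, then $w(Z(\Delta))=0$.*

*Proof.* By Proposition 5.1 and multiplicativity, we may assume $\Delta=[0,1]_\rho$. Put $Z=Z(\Delta)$ and $\sigma=\sigma_\rho$. Then $Z$ is the image of a morphism $\rho\nu_\rho\times\rho\to\rho\times\rho\nu_\rho$. Under $\mathbf K$, both products become the direct sum of $\sigma\times\sigma$ and of terms with $\bar w=0$. Hence $w(Z)=\bar w(\mathrm{im}\,h)$, where $h$ is the resulting composite
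$$\sigma\times\sigma\to\mathbf K(Z)\to\sigma\times\sigma.$$
By (K5) we have $h(T-\xi)=0$. So $h$ is a multiple of $T+1$, and (F4) concludes. ∎

### 6.2. The representation $Z(\mathfrak m)$

A *profile* of a representation $\pi$ is a sequence $(\gamma_1,\gamma_2,\dots)$ of residually non-degenerate representations, almost all of degree $0$, such that $\cdots\otimes\gamma_2\otimes\gamma_1$ is a constituent of a Jacquet module of $\pi$. Profiles are counted with multiplicity. The *shape* of a profile is its sequence of degrees, and shapes are ordered lexicographically. By the geometric lemma and the multiplicativity of $w$, the profiles of $\pi\times\pi'$ are the termwise products of a profile of $\pi$ and a profile of $\pi'$.

For $\mathfrak m=\Delta_1+\dots+\Delta_r$, put $I(\mathfrak m)=Z(\Delta_1)\times\dots\times Z(\Delta_r)$. Its constituents are among those of $I(\mathrm{supp}\,\mathfrak m)$. Let $\mathfrak m^{(i)}$ be the multiset of the $i$-th terms, counted from the end, of the segments of length at least $i$. Put
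$$\Sigma(\mathfrak m)=\big(\mathrm{St}(\mathfrak m^{(1)}),\mathrm{St}(\mathfrak m^{(2)}),\dots\big),$$
and let $\mu_{\mathfrak m}$ be its shape. The sequence $(\mathfrak m^{(i)})_i$ determines $\mathfrak m$. Indeed, if each term $\rho$ of $\mathfrak m^{(i+1)}$ is replaced by $\rho\nu_\rho$ and the result is subtracted from $\mathfrak m^{(i)}$, what remains is the multiset of first terms of the segments of length exactly $i$.

**Proposition 6.4.** *$\Sigma(\mathfrak m)$ is a profile of $I(\mathfrak m)$ of multiplicity one. All other profiles have strictly smaller shape.*

*Proof.* By Proposition 5.1 and Lemma 6.3, the profiles of $Z([a,b]_\rho)$ are obtained from $(\rho\nu_\rho^b,\dots,\rho\nu_\rho^a)$ by inserting terms of degree $0$, and each has multiplicity one. This is the claim for one segment. It passes to products because the lexicographic order is compatible with addition. ∎

We define $Z(\mathfrak m)$ to be the constituent of $I(\mathfrak m)$ that has the profile $\Sigma(\mathfrak m)$. This is the definition in [MS1]. Since $\Sigma(\mathfrak m)$ is the profile of largest shape of $Z(\mathfrak m)$,
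$$Z(\mathfrak m)\simeq Z(\mathfrak m')\ \Longrightarrow\ \Sigma(\mathfrak m)=\Sigma(\mathfrak m').\tag{6.2}$$

### 6.3. Aperiodic supports

**Proposition 6.5.** *If $t$ is aperiodic, then $\mathrm{St}(t)$ has cuspidal support $t$. In particular, if also $|t|\ge2$, then $I(t)$ has no cuspidal constituent.*

*Proof.* The second assertion follows from the first by (6.1). By Lemma 4.2 and the multiplicativity of $w$, we may assume that $t$ lies on one line $\mathbb Z_\rho$. If $o(\rho)=1$, then $|t|<\ell=e(\rho)$, and Lemmas 1.1 and 6.2 give the result.

Suppose $o(\rho)>1$, and write $\rho^{(i)}=\rho\nu_\rho^i$. As $t$ misses a point of the line, we may choose $\rho$ so that
$$t=k_1\rho^{(1)}+\dots+k_r\rho^{(r)},\qquad r<o(\rho).$$
We claim that for $1\le i<j\le r$ there is a morphism $\rho^{(i)}\times\rho^{(j)}\to\rho^{(j)}\times\rho^{(i)}$ whose kernel has $w=0$. If $j>i+1$, then $2\le j-i\le o(\rho)-2$, and the two products are isomorphic by (T1). If $j=i+1$, then $e(\rho)\ge3$, so $\rho^{(i)}\times\rho^{(j)}$ has no cuspidal constituent by Lemma 6.2. Its quotient by $Z([i,i+1]_\rho)$ has Jacquet module $\rho^{(j)}\otimes\rho^{(i)}$. That quotient is therefore irreducible and embeds in $\rho^{(j)}\times\rho^{(i)}$. Lemma 6.3 proves the claim.

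Let $\mathbf t$ be the ordering of $t$ by decreasing exponents. Composing morphisms induced from those above, we obtain
$$f:I(\mathbf t^{\rm op})\to I(\mathbf t)$$
whose kernel has $w=0$. So its image $V$ has $w(V)=1$. Every irreducible subrepresentation or quotient of $V$ contains $\mathbf t$.

The word $\mathbf t$ has multiplicity $\prod k_i!$ in $I(t)$. If a constituent $\pi$ contains it, the corresponding weight space of $\mathbf M_{|t|}(\pi)$ is a non-zero module over $H_{k_r}\otimes\dots\otimes H_{k_1}$. It has dimension at least $\prod k_i!$ by Lemma 3.2. By Lemma 4.1, only one constituent of $I(t)$ contains $\mathbf t$. Hence $V$ is irreducible by Lemma 1.2. So $V=\mathrm{St}(t)$, and this representation embeds in $I(\mathbf t)$. ∎

## 7. Cuspidal and supercuspidal representations

We prove Theorems A and B. If $\ell=0$ there are no periods. Proposition 6.5 then shows that all cuspidal representations are supercuspidal, and we put $\mathfrak m_{\rm sc}=\mathfrak m_{\rm ap}=\mathfrak m$. So we assume $\ell>0$ in §7.1 and in the proofs of §7.2.

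### 7.1. Construction of the cuspidal representations

For cuspidal $\rho$, put
$$\delta_\rho=\rho+\rho\nu_\rho+\dots+\rho\nu_\rho^{e(\rho)-1},\qquad\tau(\rho)=\mathrm{St}(\delta_\rho).$$
Both depend only on the line of $\rho$.

**Proposition 7.1.** *$\tau(\rho)$ is cuspidal.*

*Proof.* Put $\delta=\delta_\rho$. Its proper submultisets are aperiodic. By Lemma 1.1 and Proposition 6.5, each constituent of $I(\delta)$ either is cuspidal or lies in $\mathrm{Irr}(\delta)$.

The $Z(\mathfrak m)$ with $\mathrm{supp}\,\mathfrak m=\delta$ are pairwise non-isomorphic. Indeed, $\mathfrak m=\delta$ is the only such multisegment with $\mathfrak m^{(2)}=0$. For the others, each $\mathfrak m^{(i)}$ is a proper submultiset of $\delta$, so it is the cuspidal support of $\mathrm{St}(\mathfrak m^{(i)})$. Now apply (6.2).

The multisegment $\delta$ is a period. So the number of these representations is greater than $|\mathrm{Mult}(\delta)^{\rm ap}|$. By Corollary 4.3, one of them lies outside $\mathrm{Irr}(\delta)$. It is cuspidal, and by (6.1) it is $\tau(\rho)$. ∎

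**Proposition 7.2.** *The map $\mathbb Z_\rho\mapsto\tau(\rho)$ is a bijection from the set of lines to the set of cuspidal representations that are not supercuspidal. Moreover $o(\tau(\rho))=1$.*

*Proof.* Let $\pi$ be cuspidal and not supercuspidal. By (6.1), $\pi=\mathrm{St}(t)$ for some $t$ with $|t|\ge2$. Choose such a $t$ of least size. By Proposition 6.5 we can write $t=\delta_\rho+u$. Then $\pi=\mathrm{St}(\tau(\rho)+u)$, and minimality forces $u=0$. This proves surjectivity.

Put $e=e(\rho)$. By Lemma 6.2, $\sigma_{\tau(\rho)}=\mathrm{st}(\sigma_\rho,e)$. By Lemma 2.1(2), the $\Gamma$-orbits of $\sigma_{\tau(\rho)}$ and $\sigma_\rho$ have the same size. So (K4) gives $N(\tau(\rho))=eN(\rho)$ and $q_{\tau(\rho)}=q_\rho^e$. The latter is $1$ in $R$, so $o(\tau(\rho))=1$.

Suppose $\tau(\rho')\simeq\tau(\rho)$. By (K1), Lemma 2.1(2) and (K3), $\rho'=\rho\chi$ for some unramified $\chi$. By (6.1), $\tau(\rho\chi)=\tau(\rho)\chi$. Hence $\chi^{eN(\rho)}=1$. The $e$-th roots of unity in $R$ form a cyclic group of order $o(\rho)$. So $\chi^{N(\rho)}$ is a power of $\nu_\rho^{N(\rho)}$, and (K4) gives $\rho\chi\in\mathbb Z_\rho$. ∎

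*Proof of Theorem B.* For $j\geq1$, the line of $\tau^j(\rho)$ is a single point, and $\tau^{j+1}(\rho)=\mathrm{St}(\ell\,\tau^j(\rho))$. Therefore
$$\tau^{r+1}(\rho)=\mathrm{St}(\ell^r\delta_\rho)=\mathrm{St}(\rho,e\ell^r),\qquad e=e(\rho).$$
Since $\tau$ raises degrees, iterating Proposition 7.2 gives (2).

For (1), write $n=n_0+e\sum_ju_j\ell^j$ with $0\le n_0<e$ and $0\le u_j<\ell$. Then $\mathrm{St}(\rho,n)=\mathrm{St}(t)$ for the aperiodic multiset
$$t=\sum_{0\le i<n_0}\rho\nu_\rho^i+\sum_ju_j\,\tau^{j+1}(\rho).$$
By Proposition 6.5, it is cuspidal if and only if $n_0+\sum u_j=1$. ∎

### 7.2. Supercuspidal and aperiodic multisegments

By Theorem B, the map $\mathfrak m\mapsto\mathfrak m_{\rm sc}$ of the introduction is well defined. For supercuspidal $\rho$, it replaces a segment on $\tau^{r+1}(\rho)$ by $\ell^r$ copies of the period of the same length on $\mathbb Z_\rho$. It commutes with $\mathfrak m\mapsto\mathrm{supp}\,\mathfrak m$ and with $\mathfrak m\mapsto\mathfrak m^{(i)}$. Also $\mathrm{St}(t_{\rm sc})=\mathrm{St}(t)$.

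**Lemma 7.3.** *The map $\mathfrak a\mapsto\mathfrak a_{\rm sc}$ is a bijection from aperiodic multisegments to supercuspidal ones.*

*Proof.* It suffices to treat one supercuspidal line $\mathbb Z_\rho$ and one length $k$. Let $P$ be the corresponding period. A multisegment made of segments of length $k$ on $\mathbb Z_\rho$ is uniquely $\mathfrak a_0+NP$ with $\mathfrak a_0$ aperiodic. Its aperiodic preimages are the multisegments
$$\mathfrak a_0+\sum_ru_r\,[1,k]_{\tau^{r+1}(\rho)},\qquad0\le u_r<\ell,\quad\sum_ru_r\ell^r=N.$$
There is exactly one of these. ∎

This defines $\mathfrak m_{\rm ap}$.

**Corollary 7.4.** *$\mathrm{St}(t)\simeq\mathrm{St}(t')$ if and only if $t_{\rm sc}=t'_{\rm sc}$.*

*Proof.* We have $\mathrm{St}(t)=\mathrm{St}(t_{\rm sc})=\mathrm{St}(t_{\rm ap})$, and its cuspidal support is $t_{\rm ap}$ by Proposition 6.5. ∎

### 7.3. Uniqueness of the supercuspidal support

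*Proof of Theorem A.* Let $\pi$ be a constituent of $I(t)$. With the notation of Lemma 1.1, (6.1) gives $\tau_i=\mathrm{St}(t_i)$. So $(\tau_i)_{\rm sc}=(t_i)_{\rm sc}$ by Corollary 7.4. Summing over $i$,
$$t_{\rm sc}=\mathrm{cusp}(\pi)_{\rm sc}.\tag{7.1}$$
If $t$ is supercuspidal, it is therefore determined by $\pi$. Conversely, $\pi$ is a constituent of $I(\mathrm{cusp}(\pi))$, hence of $I(\mathrm{cusp}(\pi)_{\rm sc})$. ∎

## 8. Classification of the irreducible representations

### 8.1. Proof of Theorem C, parts (1) to (3)

By (6.2) and Corollary 7.4, if $Z(\mathfrak m)\simeq Z(\mathfrak m')$ then $(\mathfrak m_{\rm sc})^{(i)}=(\mathfrak m'_{\rm sc})^{(i)}$ for all $i$. Thus
$$Z(\mathfrak m)\simeq Z(\mathfrak m')\ \Longrightarrow\ \mathfrak m_{\rm sc}=\mathfrak m'_{\rm sc}.\tag{8.1}$$
By (7.1), the supercuspidal support of $Z(\mathfrak m)$ is $\mathrm{supp}\,\mathfrak m_{\rm sc}$.

Fix a supercuspidal multiset $s$. By (8.1) and Lemma 7.3, $Z$ gives an injection of finite sets
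$$\coprod_{t_{\rm sc}=s}\mathrm{Mult}(t)^{\rm ap}\longrightarrow\coprod_{t_{\rm sc}=s}\mathrm{Irr}(t).\tag{8.2}$$
By Corollary 4.3 it is a bijection, and $|\mathrm{Irr}(t)|=|\mathrm{Mult}(t)^{\rm ap}|$ for each $t$. This proves (1).

For any $\mathfrak m$, we now have $Z(\mathfrak m)\simeq Z(\mathfrak a)$ for some aperiodic $\mathfrak a$. By (8.1), $\mathfrak a=\mathfrak m_{\rm ap}$. This proves (2).

For $\mathfrak a$ in the source of (8.2), Lemma 1.1 gives
$$|\mathrm{cusp}\,Z(\mathfrak a)|\le|\mathrm{supp}\,\mathfrak a|.$$
Summed over $\mathfrak a$, the two sides give $\sum_t|t|\,|\mathrm{Irr}(t)|$ and $\sum_t|t|\,|\mathrm{Mult}(t)^{\rm ap}|$, which are equal. So each inequality is an equality, and $\mathrm{cusp}\,Z(\mathfrak a)=\mathrm{supp}\,\mathfrak a$ by Lemma 1.1. This proves (3). ∎

### 8.2. Contragredients

**Lemma 8.1.** *For every segment $\Delta$, we have $Z(\Delta)^\vee\simeq Z(\Delta^\vee)$.*

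*Proof.* Let $\Delta=[a,b]_\rho$ have length $n$. The only word of length $n$ in $Z(\Delta)^\vee$ is $\Delta^\vee$, and it occurs once. By Lemma 4.1, its Hecke module is a character on which $X_{j+1}=\xi X_j$. So each $T_i$ acts by an element of $\{\xi,-1\}$ whose square is $\xi^2$. This element is $\xi$, as required, except possibly when $\xi=1$ and $\ell>2$.

In that case, Proposition 5.1 and (T2) reduce us to $n=2$. The set $\mathrm{Irr}(2\rho^\vee)$ has at most two elements by Corollary 4.3, so it consists of $Z(\Delta^\vee)$ and $\mathrm{St}(2\rho^\vee)$. Suppose $Z(\Delta)^\vee$ is the second one. Then $Z(\Delta)^\vee\times I((\ell-2)\rho^\vee)$ has the cuspidal constituent $\tau(\rho^\vee)$. Dualising, $Z(\Delta)\times I((\ell-2)\rho)$ has a cuspidal constituent. This is impossible, since that product has $w=0$. ∎

*Proof of Theorem C(4).* By part (1) and Proposition 6.4, every constituent of $I(\mathfrak m)$ other than $Z(\mathfrak m)$ is of the form $Z(\mathfrak n)$ with $\mu_{\mathfrak n}<\mu_{\mathfrak m}$. By the same proposition, $Z(\mathfrak m)$ occurs in no $I(\mathfrak n)$ with $\mu_{\mathfrak n}<\mu_{\mathfrak m}$. So $Z(\mathfrak m)$ is the only constituent of $I(\mathfrak m)$ that occurs in no such $I(\mathfrak n)$. This description is compatible with duality, because $I(\mathfrak n)^\vee=I(\mathfrak n^\vee)$ by Lemma 8.1 and $\mu_{\mathfrak n^\vee}=\mu_{\mathfrak n}$. ∎

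## References

[AM] S. Ariki, A. Mathas, *The number of simple modules of the Hecke algebras of type $G(r,1,n)$*, Math. Z. 233 (2000).

[CG] N. Chriss, V. Ginzburg, *Representation theory and complex geometry*, Birkhäuser, 1997.

[CR] J. Chuang, R. Rouquier, *Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification*, Ann. of Math. 167 (2008).

[Da] J.-F. Dat, *Finitude pour les représentations lisses de groupes $p$-adiques*, J. Inst. Math. Jussieu 8 (2009).

[DJ] R. Dipper, G. James, *Identification of the irreducible modular representations of $\mathrm{GL}_n(q)$*, J. Algebra 104 (1986).

[Dr] J. Droschl, *On modular representations of inner forms of $\mathrm{GL}_n$ over a local non-archimedean field*, arXiv:2402.13969.

[Gr] I. Grojnowski, *Affine $\widehat{\mathfrak{sl}}_p$ controls the modular representation theory of the symmetric group and related Hecke algebras*, arXiv:math/9907129.

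[GV] I. Grojnowski, M. Vazirani, *Strong multiplicity one theorems for affine Hecke algebras of type A*, Transform. Groups 6 (2001).

[Ja] G. James, *The irreducible representations of the finite general linear groups*, Proc. London Math. Soc. 52 (1986).

[Ka] S.-I. Kato, *Irreducibility of principal series representations for Hecke algebras of affine type*, J. Fac. Sci. Univ. Tokyo 28 (1981).

[Kac] V. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge University Press, 1990.

[MS1] A. Mínguez, V. Sécherre, *Représentations lisses modulo $\ell$ de $\mathrm{GL}_m(D)$*, Duke Math. J. 163 (2014); arXiv:1110.1467.

[MS2] A. Mínguez, V. Sécherre, *Types modulo $\ell$ pour les formes intérieures de $\mathrm{GL}_n$ sur un corps local non archimédien*, Proc. London Math. Soc. 109 (2014); arXiv:1404.0804.

[SS] V. Sécherre, S. Stevens, *Block decomposition of the category of $\ell$-modular smooth representations of $\mathrm{GL}_n(F)$ and its inner forms*, Ann. Sci. Éc. Norm. Supér. 49 (2016).

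[Ta] M. Tadić, *Induced representations of $\mathrm{GL}(n,A)$ for $p$-adic division algebras $A$*, J. reine angew. Math. 405 (1990).

[V1] M.-F. Vignéras, *Représentations $l$-modulaires d'un groupe réductif $p$-adique avec $l\ne p$*, Progr. Math. 137, Birkhäuser, 1996.

[V2] M.-F. Vignéras, *Induced $R$-representations of $p$-adic reductive groups*, Selecta Math. 4 (1998).

[Ze] A. Zelevinsky, *Induced representations of reductive $\mathfrak p$-adic groups II*, Ann. Sci. Éc. Norm. Supér. 13 (1980).
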